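\documentclass[10pt, conference, a4paper]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathcal}

\begin{document}

\title{A Short Proof of Ordentlich's Bound on the Entropy Rate of Binary Hidden Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Ordentlich derived a lower bound on the entropy rate of a symmetric binary Markov chain observed through a binary symmetric channel from Samorodnitsky's strengthening of Mrs.\ Gerber's Lemma. We prove this bound from first principles, by showing that one minus the squared Bhattacharyya parameter of the hidden bit obeys an affine recursive inequality. Apart from the chain rule, the proof needs only Jensen's inequality and two first derivatives. It uses no form of Mrs.\ Gerber's Lemma and no comparison with an erasure channel. It also gives a strictly stronger bound, in closed form, which has the exact leading coefficient in the very noisy regime.
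\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $0<q,\alpha<\tfrac12$. Take mutually independent bits $X_1\sim\Ber(\tfrac12)$, $W_2,W_3,\ldots\sim\Ber(q)$ and $Z_1,Z_2,\ldots\sim\Ber(\alpha)$, and for $n\geq1$ set
\begin{align}
X_{n+1}=X_n\oplus W_{n+1},\qquad Y_n=X_n\oplus Z_n.\nonumber
\end{align}
Thus $\{Y_n\}$ is a symmetric Markov chain seen through a binary symmetric channel (BSC). Writing $Y^n=(Y_1,\ldots,Y_n)$, we are interested in lower bounds on
\begin{align}
\bar H(Y)\triangleq\lim_{n\to\infty}\frac{H(Y^n)}{n}.\nonumber
\end{align}
All logarithms are binary, $h$ is the binary entropy function, $h^{-1}$ is its inverse with values in $[0,\tfrac12]$, and $a*p\triangleq a(1-p)+p(1-a)$. Note that
\begin{align}
1-2(a*p)=(1-2a)(1-2p).\label{eq:conv}
\end{align}
In particular, the $k$-fold convolution $q^{*k}\triangleq q*\cdots*q$ satisfies $1-2q^{*k}=(1-2q)^k$.

Mrs.\ Gerber's Lemma (MGL) of Wyner and Ziv~\cite{wz73} gives $\bar H(Y)\geq h(\alpha*q)$. The main result of Ordentlich~\cite[Theorem 2]{ord16} improves this to
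\begin{align}
\bar H(Y)\geq h\left(\alpha*h^{-1}\left(\E h\left(q^{*G}\right)\right)\right),\label{eq:ord}
\end{align}
where $\Pr(G=g)=\lambda(1-\lambda)^{g-1}$ for $g\geq1$, and $\lambda\triangleq(1-2\alpha)^2$.

The proof in~\cite{ord16} rests on a theorem of Samorodnitsky~\cite{sam16}. With the simplification of that theorem by Polyanskiy and Wu~\cite[Section 6.2]{pw17}, it has four ingredients: the strong data processing inequality for mutual information over the BSC; the tensorization of the less noisy order, which replaces the BSC by an erasure channel; the convexity of the MGL function $h(\alpha*h^{-1}(\cdot))$; and a renewal argument for the entropy of a randomly sampled Markov chain. Kougang-Yombi and H\k{a}z{\l}a~\cite{kh24} later improved~\eqref{eq:ord} by optimizing over the erasure probability, again through a channel comparison that tensorizes.

In this paper we prove~\eqref{eq:ord} without any of these four ingredients. We follow a single number, the Bhattacharyya parameter of $X_n$ given $Y^{n-1}$. An observation multiplies it by a constant, and the effect of a transition is bounded by the triangle inequality in the plane. This leads to an affine recursion with fixed point $\E(1-2q)^{2G}$, and then to
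\begin{align}
\bar H(Y)\geq h\left(\frac12-\frac{(1-2\alpha)^2(1-2q)}{2\sqrt{1-4\alpha(1-\alpha)(1-2q)^2}}\right).\label{eq:new}
\end{align}
One application of Jensen's inequality turns~\eqref{eq:new} into~\eqref{eq:ord}.

The properties of the Bhattacharyya parameter that we need are known from coding theory~\cite{arikan09,ku10,ja16}, and so is the idea of following it through a message-passing recursion, see e.g.~\cite{wkp07}. Bounds on $\bar H(Y)$ based on the posterior of the hidden bit were obtained in~\cite{ow11} through its support, and in~\cite{os15} through its mean squared error. Our contribution is to observe that the Bhattacharyya recursion yields~\eqref{eq:new}, which we have not seen elsewhere, and that~\eqref{eq:new} implies~\eqref{eq:ord}.

The whole proof, including the known properties, is in Sections~\ref{sec:prel} and~\ref{sec:main}. The last two sections contain by-products.

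\section{Preliminaries}\label{sec:prel}

For $p,t\in[0,1]$ define
\begin{align}
b(p)\triangleq2\sqrt{p(1-p)},\qquad f(t)\triangleq h\left(\frac{1-\sqrt t}{2}\right).\nonumber
\end{align}
Since $b(p)^2+(1-2p)^2=1$ and $h(p)=h(1-p)$,
\begin{align}
h(p)=f\left((1-2p)^2\right)=f\left(1-b(p)^2\right).\label{eq:hf}
\end{align}
The following fact can be found in~\cite{ja16}.

\begin{proposition}\label{prop:f}
On $[0,1]$, the function $f$ is decreasing and strictly concave, and the function $z\mapsto f(1-z^2)$ is convex.
\end{proposition}

\begin{proof}
For $s>0$ let $p=\tfrac12(1-\tanh s)$. Then $t=(1-2p)^2$ increases with $s$ and $z=b(p)=1/\cosh s$ decreases, each ranging over $(0,1)$. The derivatives of $h(p)$, $t$ and $z$ with respect to $p$ are $2s\log(e)$, $-4\tanh s$ and $2\sinh s$. Hence, by~\eqref{eq:hf},
\begin{align}
f'(t)=-\frac{s\log(e)}{2\tanh s},\qquad\frac{d}{dz}f(1-z^2)=\frac{s\log(e)}{\sinh s}.\label{eq:der}
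\end{align}
On $s\geq0$, $\tanh$ is strictly concave and $\sinh$ is convex, and both vanish at $0$. So $s/\tanh s$ strictly increases and $s/\sinh s$ decreases, and the claims follow.
\end{proof}

Let $X$ be a bit, let $U$ take finitely many values, and write $P(x,u)$ for their joint distribution and $P_U\triangleq\Pr(X=1|U)$. The Bhattacharyya parameter of $X$ given $U$ is
\begin{align}
B(X|U)\triangleq\E\, b(P_U)=2\sum_u\sqrt{P(0,u)P(1,u)}.\nonumber
\end{align}
We will work with
\begin{align}
D(X|U)\triangleq1-B(X|U)^2\in[0,1].\nonumber
\end{align}
The next proposition expresses three known facts in terms of $D$: the product rule~\cite{arikan09}, the check-node bound~\cite{ku10}, and the comparison with entropy~\cite{ja16}.

\begin{proposition}\label{prop:D}
Let $Z\sim\Ber(a)$ be independent of $(X,U)$, and let $\eta=(1-2a)^2$. Then
\begin{align}
D(X|U,X\oplus Z)&=\eta+(1-\eta)D(X|U),\label{eq:observe}\\
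D(X\oplus Z|U)&\leq\eta D(X|U),\label{eq:flip}\\
H(X|U)&\geq f\left(D(X|U)\right).\label{eq:ent}
\end{align}
\end{proposition}

\begin{proof}
For each of the two values $y$ of $X\oplus Z$, the joint distribution of $(X,U,X\oplus Z)$ satisfies
\begin{align}
P(0,u,y)P(1,u,y)=a(1-a)P(0,u)P(1,u).\nonumber
\end{align}
Summing square roots gives $B(X|U,X\oplus Z)=b(a)B(X|U)$. This is~\eqref{eq:observe}, because $b(a)^2=1-\eta$.

By~\eqref{eq:conv}, $b(a*p)^2=1-\eta+\eta\, b(p)^2$. The function $z\mapsto\sqrt{1-\eta+\eta z^2}$ is convex, being the Euclidean norm of $(\sqrt{1-\eta},\sqrt\eta\, z)$. Jensen's inequality therefore gives
\begin{align}
B(X\oplus Z|U)=\E\, b(a*P_U)\geq\sqrt{1-\eta+\eta B(X|U)^2},\nonumber
\end{align}
which is~\eqref{eq:flip}.

Finally, by~\eqref{eq:hf} and the convexity in Proposition~\ref{prop:f},
\begin{align}
H(X|U)=\E f\left(1-b(P_U)^2\right)\geq f\left(1-B(X|U)^2\right),\nonumber
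\end{align}
which is~\eqref{eq:ent}.
\end{proof}

\section{Main Result}\label{sec:main}

Recall that $\lambda=(1-2\alpha)^2$, and put
\begin{align}
r\triangleq(1-2q)^2,\qquad\mu\triangleq\E r^G=\frac{\lambda r}{1-(1-\lambda)r}.\label{eq:mu}
\end{align}

\begin{theorem}\label{thm:main}
Let $0<q,\alpha<\tfrac12$ and $\tilde q\triangleq\tfrac12(1-\sqrt\mu)$. For every $n\geq1$,
\begin{align}
\frac{H(Y^n)}{n}\geq h(\alpha*\tilde q)>h\left(\alpha*h^{-1}\left(\E h\left(q^{*G}\right)\right)\right).\nonumber
\end{align}
The middle term is the right-hand side of~\eqref{eq:new}. In particular,~\eqref{eq:new} and~\eqref{eq:ord} hold.
\end{theorem}

\begin{proof}
Let $d_n\triangleq D(X_n|Y^{n-1})$, where $Y^0$ is a constant, so that $d_1=0$. The bit $W_{n+1}$ is independent of $(X_n,Y^n)$, and $Z_n$ is independent of $(X_n,Y^{n-1})$. Applying~\eqref{eq:flip} with $a=q$ and then~\eqref{eq:observe} with $a=\alpha$, we get
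\begin{align}
d_{n+1}\leq rD(X_n|Y^n)=r\left(\lambda+(1-\lambda)d_n\right).\nonumber
\end{align}
By~\eqref{eq:mu}, $\mu=r(\lambda+(1-\lambda)\mu)$, so induction gives $d_n\leq\mu$ for all $n$. Now~\eqref{eq:flip} with $a=\alpha$ gives $D(Y_n|Y^{n-1})\leq\lambda\mu$. As $f$ is decreasing,~\eqref{eq:ent} yields
\begin{align}
H(Y_n|Y^{n-1})\geq f(\lambda\mu)=h(\alpha*\tilde q),\nonumber
\end{align}
where the equality is by~\eqref{eq:conv} and~\eqref{eq:hf}. The first inequality of the theorem follows from the chain rule.

Since $f$ is strictly concave and $r^G$ is not constant,
\begin{align}
h(\tilde q)=f\left(\E r^G\right)>\E f\left(r^G\right)=\E h\left(q^{*G}\right).\nonumber
\end{align}
Thus $\tilde q>h^{-1}(\E h(q^{*G}))$. This is the second inequality, because $p\mapsto h(\alpha*p)$ is strictly increasing on $[0,\tfrac12]$.
\end{proof}

\begin{remark}
Identity~\eqref{eq:observe} explains why the geometric variable appears although nothing is erased. An erasure channel that reveals $X$ with probability $\lambda$ changes the mean squared bias $\E(1-2P_U)^2$ by the map $t\mapsto\lambda+(1-\lambda)t$. The BSC changes $D$ by exactly the same map.
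\end{remark}

\section{Asymptotic Analysis and a Numerical Example}\label{sec:asymptotics}

For $\alpha=q=0.11$, the MGL bound is about $0.713$, the bound~\eqref{eq:ord} is about $0.771$, and~\eqref{eq:new} is about $0.775$. The gain is modest here, but as $\alpha\to\tfrac12$ it closes the gap to $\bar H(Y)$ at leading order. We use two consequences of~\eqref{eq:der} and the concavity of $f$:
\begin{align}
f(t)&=1-\tfrac12\log(e)\,t+\m O(t^2),\label{eq:taylor}\\
f(t)&\leq1-\tfrac12\log(e)\,t.\label{eq:tangent}
\end{align}

\begin{corollary}
If $\alpha=\tfrac12-\epsilon$ with $q$ fixed, then $\bar H(Y)$ and $h(\alpha*\tilde q)$ both equal
\begin{align}
1-8\log(e)\frac{r}{1-r}\,\epsilon^4+\m O(\epsilon^6).\nonumber
\end{align}
\end{corollary}

\begin{proof}
Here $\lambda=4\epsilon^2$ and $\lambda\mu=\lambda^2r/(1-r)+\m O(\lambda^3)$, so~\eqref{eq:taylor} gives the expansion of $h(\alpha*\tilde q)=f(\lambda\mu)$. By Theorem~\ref{thm:main}, it remains to bound $\bar H(Y)$ from above.

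Let $\rho=1-2q$ and $S_i=(-1)^{Y_i}$, so that $\E S_iS_j=\lambda\rho^{|i-j|}$ for $i\neq j$. Put $M=\E(S_n|Y^{n-1})$ and $L=\lambda\sum_{k=1}^{n-1}\rho^kS_{n-k}$. From $\E(M-L)^2\geq0$ and $\E ML=\E S_nL$,
\begin{align}
\E M^2\geq2\E S_nL-\E L^2\geq\lambda^2\sum_{k=1}^{n-1}r^k-\frac{\lambda^3}{(1-\rho)^2},\nonumber
\end{align}
where the last term bounds the off-diagonal part of $\E L^2$. By~\eqref{eq:tangent}, $H(Y_n|Y^{n-1})=\E f(M^2)\leq1-\tfrac12\log(e)\E M^2$. Letting $n\to\infty$ completes the proof.
\end{proof}

For comparison,~\cite[Theorem 3]{ord16} bounds the coefficient of $\epsilon^4$ in $1-\bar H(Y)$ from above by
\begin{align}
16\sum_{k=1}^\infty\frac{\log(e)}{2k(2k-1)}\,\frac{r^k}{1-r^k}.\nonumber
\end{align}
The true coefficient is the first term of this series.

In the fast transitions regime, where $q=\tfrac12-\epsilon$ with $\alpha$ fixed,~\eqref{eq:taylor} gives $h(\alpha*\tilde q)=1-2\log(e)\lambda^2\epsilon^2+\m O(\epsilon^4)$. As with~\eqref{eq:ord}, this matches the $\epsilon^2$ term of $\bar H(Y)$ found in~\cite[Theorem 4.12]{ow11}.

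\section{Nonsymmetric Markov Chains}\label{sec:nonsym}

The recursion does not need symmetry. Let $\{X_n\}$ now be a stationary binary Markov chain, independent of $\{Z_n\}$, with transition probabilities $q_{ij}$ and marginal $(\pi_0,\pi_1)$, where $\pi_0,\pi_1>0$. The role of $1-2q$ is played by
\begin{align}
\kappa\triangleq\sqrt{q_{00}q_{11}}-\sqrt{q_{01}q_{10}}.\nonumber
\end{align}

\begin{theorem}\label{thm:nonsym}
The process $Y_n=X_n\oplus Z_n$ satisfies
\begin{align}
\bar H(Y)\geq f\left(\lambda(\pi_0-\pi_1)^2+4\lambda\pi_0\pi_1\E\kappa^{2G}\right).\nonumber
\end{align}
\end{theorem}

\begin{proof}
Expanding both sides shows that
\begin{align}
&4(xq_{00}+yq_{10})(xq_{01}+yq_{11})\nonumber\\
&\qquad=\left(x\,b(q_{01})+y\,b(q_{10})\right)^2+4\kappa^2xy.\label{eq:lagrange}
\end{align}
Take $x=\Pr(X_n=0,Y^n=u)$ and $y=\Pr(X_n=1,Y^n=u)$, and sum the square roots over $u$. With $c=\pi_0b(q_{01})+\pi_1b(q_{10})$, the triangle inequality in the plane gives
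\begin{align}
B(X_{n+1}|Y^n)^2&\geq c^2+\kappa^2B(X_n|Y^n)^2\nonumber\\
&=c^2+\kappa^2(1-\lambda)B(X_n|Y^{n-1})^2,\nonumber
\end{align}
where the equality is~\eqref{eq:observe}. Taking $(x,y)=(\pi_0,\pi_1)$ in~\eqref{eq:lagrange} shows that $c^2=4\pi_0\pi_1(1-\kappa^2)$. Hence $d_n\triangleq1-B(X_n|Y^{n-1})^2/(4\pi_0\pi_1)$ satisfies $d_1=0$ and $d_{n+1}\leq\kappa^2(\lambda+(1-\lambda)d_n)$. As before, $d_n\leq\E\kappa^{2G}$, that is,
\begin{align}
D(X_n|Y^{n-1})\leq(\pi_0-\pi_1)^2+4\pi_0\pi_1\E\kappa^{2G}.\nonumber
\end{align}
Now apply~\eqref{eq:flip},~\eqref{eq:ent} and the chain rule.
\end{proof}

Fix a chain with $|\kappa|<1$ and let $\alpha=\tfrac12-\epsilon$. Then $\E\kappa^{2G}=\m O(\epsilon^2)$, and Theorem~\ref{thm:nonsym} together with $\bar H(Y)\leq H(Y_1)=f(\lambda(\pi_0-\pi_1)^2)$ gives
\begin{align}
\bar H(Y)=1-2\log(e)(\pi_0-\pi_1)^2\epsilon^2+\m O(\epsilon^4).\nonumber
\end{align}
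The $(1,\infty)$-RLL chain, with $q_{01}=q\in(0,1)$ and $q_{10}=1$, has $\kappa^2=q$, and for it this is the expansion in~\cite[Corollary 1]{ord16}.

\begin{remark}
For symmetric chains Theorem~\ref{thm:nonsym} reduces to~\eqref{eq:new}. In general it does not imply the nonsymmetric extension of~\eqref{eq:ord} given in~\cite[Theorem 4]{ord16}, which can be larger when $\alpha$ is small.
\end{remark}

\end{document}
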